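\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Roman{assumption}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large A Short Proof of the Difference Characterization of Distances
from Functions in Lipschitz Spaces to Their Subspaces
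\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B35; Secondary 26A16, 42C40, 46E35.
\endgraf {\it Key words and phrases.} Lipschitz space, distance, difference,
Daubechies wavelet, compactness.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.8cm}
{\small {\bf Abstract}\quad
Let $\Lambda_s$, $s\in(0,\infty)$, be the Lipschitz space on $\R^n$, and let
$\Lambda_X^s$ be the subspace of functions whose wavelet coefficients lie in a
lattice $X$. Dai, Saksman, Yang, Yuan, and Zhang determined the distance from
$f\in\Lambda_s$ to $\Lambda_X^s$, up to constants, from the size of the sets
on which the $r$-th order differences of $f$ are large. This article gives a
short proof of both forms of their theorem, for the whole range $r>s>0$. The
proof rests on one local H\"older estimate for the rescalings of $f$, which is
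the same for all $s$. A compactness argument and an absorption take the place
of the Whitney-type inequality, and the separate continuity estimates for
differences and the hyperbolic covering lemmas are not needed. The only
result quoted from the theory of function spaces is the classical wavelet
description of $\Lambda_s$.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

How far a function lies from a given subspace can often be read off from the
size of the set on which it oscillates strongly. We recall some results of
this kind.
\begin{itemize}
\item Garnett and Jones \cite{gj} showed that the distance in
$\mathrm{BMO}$ from $f$ to $L^\infty$ is comparable to the critical constant
in the John--Nirenberg inequality for $f$.

\item The distance from a Bloch function to $\mathrm{BMOA}$ is governed by a
Carleson condition on the level sets of $(1-|z|^2)|f'(z)|$. This result is due
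to Jones; see Ghatage and Zheng \cite{gz}. For the distance to $H^\infty$, see
the recent preprint of Hu and Zhou \cite{hz}.

\item Nicolau and Soler i Gibert \cite{ns} found a real-variable counterpart
in the Zygmund class on the line, with second differences in place of the
derivative.
\end{itemize}

To describe the later developments, we need some notation. For
$f:\R^n\to\R$, $k\in\mathbb N$, $x,h\in\R^n$, and $y\in(0,\infty)$, let
\begin{equation}\label{eq-diff}
\Delta_h^kf(x):=\sum_{i=0}^k(-1)^{k-i}\binom ki
f\Big(x+\Big[i-\frac k2\Big]h\Big),\qquad
\Delta_kf(x,y):=\sup_{\xi\in\Sigma}|\Delta^k_{y\xi}f(x)|.
\end{equation}
Here $\Sigma$ is the unit sphere of $\R^n$. The closed unit ball is also used
in \cite{dsy}, and our proofs are valid for either choice. For
$s\in(0,\infty)$ and $m:=\lfloor s\rfloor+1$, the \emph{Lipschitz space}
$\Lambda_s$ consists of the continuous functions $f$ with
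\[
\|f\|_{\Lambda_s}:=\|f\|_{L^\infty}
+\sup_{x\in\R^n,\ y\in(0,1]}y^{-s}\Delta_mf(x,y)<\infty .
\]
For $V\subset\Lambda_s$, let
$\dist(f,V)_{\Lambda_s}:=\inf_{g\in V}\|f-g\|_{\Lambda_s}$. Saksman and Soler
i Gibert used wavelets to treat, in every dimension, the image
$\mathrm J_s(\mathrm{bmo})$ of $\mathrm{bmo}$ under the Bessel potential of
order $s$.

\begin{letterthm}[{\cite[Theorem 1]{ss}}]\label{thm-A}
Let $s\in(0,1]$ and $f\in\Lambda_s$. Then
$\dist(f,\mathrm J_s(\mathrm{bmo}))_{\Lambda_s}$ is comparable to the infimum
of those $\varepsilon>0$ for which
\[
\sup_{I}\frac1{|I|}\int_0^{\ell(I)}
\big|\{x\in I:\Delta_2f(x,y)>\varepsilon y^s\}\big|\,\frac{dy}y<\infty,
\]
where $I$ runs over the dyadic cubes of edge length $\ell(I)\le1$.
\end{letterthm}

Dai, Saksman, Yang, Yuan, and Zhang \cite[Theorems 2.4 and 2.9]{dsy} extended
Theorem \ref{thm-A} to all $s\in(0,\infty)$, to differences of any order
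$r>s$, and to a general class of subspaces modeled on the Besov and
Triebel--Lizorkin scales. They first express the distance through wavelet
coefficients. Their passage from coefficients to differences then has four
parts:
\begin{itemize}
\item[(a)] continuity estimates for $\Delta_rf$, which distinguish $s<1$,
$s=1$, and $s>1$ and use a Littlewood--Paley decomposition
\cite[Theorem 4.4, Lemmas 4.5 and 4.6]{dsy};
\item[(b)] a bound for coefficients by differences, based on a Whitney-type
inequality whose steps are bounded from below
\cite[Theorem 4.7, Lemmas 4.8 and 4.9]{dsy};
\item[(c)] a bound for differences by coefficients
\cite[Theorem 4.10, Lemma 4.11]{dsy};
\item[(d)] covering arguments for hyperbolic neighborhoods of level sets
\cite[Lemmas 4.13 and 4.14, Appendix]{dsy}.
\end{itemize}
The same authors later obtained analogues for fractional heat semigroups
\cite{heat} and for convolution operators \cite{conv}. Both articles take
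estimates from \cite{dsy} as an input, and we know of no other proof of the
theorems of \cite{dsy}.

The purpose of this article is to give a simpler one. We express every
quantity in these theorems through one sublinear functional $N$ on bounded
functions of dyadic cubes. We then prove a single estimate
(Lemma \ref{lem-holder}), which bounds a local H\"older norm of the rescalings
of $f$, modulo polynomials, by nearby wavelet coefficients. It gives at once
what is needed from (a) and (c). It also makes the Whitney-type inequality in
(b) unnecessary: by compactness, a coefficient is bounded by differences plus
an arbitrarily small multiple of the H\"older norm, and this error can be
absorbed after $N$ is applied. Part (d) reduces to an observation on cubes
(Proposition \ref{prop-cubes}), the only place where the two theorems need
different arguments.

Several ingredients are borrowed. The thresholding argument of Section
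\ref{sec-wav} is that of \cite[Theorem 3]{ss} and \cite[Theorem 3.1]{dsy}, and
the idea of thickening a level set by continuity comes from the same articles.
The functional $N$ is a limit superior along an ideal; see \cite{de}. The
splitting into fine and coarse scales in Lemma \ref{lem-holder} is standard;
compare \cite[Section 6.4]{me}, \cite{ja}, and \cite[Lemma 4.11]{dsy}. Lemma
\ref{lem-compact} follows the usual proof of Ehrling's lemma \cite{eh}. It
includes a local form of Fr\'echet's characterization of polynomials
\cite{fr}, proved by the classical device of eliminating the terms of a
functional equation one at a time. What is new here is the reduction of
(a)--(c) to one estimate by compactness and absorption. No result of
\cite{dsy} or \cite{ss} is used in the proofs.

Finally, we fix some conventions. Let $\mathbb N:=\{1,2,\ldots\}$ and
$\Z_+:=\mathbb N\cup\{0\}$. For $j\in\Z_+$, let $\cD_j$ be the family of cubes
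$I=x_I+[0,2^{-j})^n$ with $x_I\in2^{-j}\Z^n$, and let
$\cD:=\bigcup_{j\in\Z_+}\cD_j$. The boxes
$T(I):=I\times(\ell(I)/2,\ell(I)]$, $I\in\cD$, form a partition of
$\R^n\times(0,1]$. All cubes have edges parallel to the axes. We write
$B(x,t)$ for an open Euclidean ball, $\lambda Q$ for the dilate of a cube or
ball $Q$ about its center, $|E|$ for Lebesgue measure, and
$\langle f,g\rangle:=\int fg$. The implicit constants in $\lesssim$ and $\sim$
depend only on $n$, $s$, $r$, and the wavelet system.

\section{Main results}\label{sec-main}

Fix $s\in(0,\infty)$ and an integer $r>s$. For $f\in\Lambda_s$ and
$\varepsilon>0$, let
\[
S(f,\varepsilon):=\{(x,y)\in\R^n\times(0,1]:\Delta_rf(x,y)>\varepsilon y^s\}.
\]
This is a Borel set because $\Delta_rf$ is continuous. For
$E\subset\R^n\times(0,1]$ and $j\in\Z_+$, the \emph{$j$-th layer} of $E$ is
$E_j:=E\cap(\R^n\times(2^{-j-1},2^{-j}])$. The layers of $S(f,\varepsilon)$
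are denoted by $S_j(f,\varepsilon)$.

We now recall the framework of \cite{dsy}. Fix a \emph{Daubechies wavelet
system of regularity} $L\in\mathbb N$, where $L>s$ (see
\cite[Sections 3.8 and 3.9]{me}). It is generated by compactly supported real
functions $\psi_0,\psi_1,\ldots,\psi_{2^n-1}$ of class $C^L$. The function
$\psi_0$ is the scaling function, and each $\psi_l$ with $l\ge1$ is orthogonal
to the polynomials of degree at most $L$. With
$\Omega:=(\{0\}\times\cD_0)\cup(\{1,\ldots,2^n-1\}\times\cD)$, the functions
\[
\psi_{l,I}(x):=|I|^{-\frac12}\psi_l\Big(\frac{x-x_I}{\ell(I)}\Big),
\qquad (l,I)\in\Omega,
\]
form an orthonormal basis of $L^2$. Let
\[
c_{l,I}(f):=|I|^{-\frac sn-\frac12}\langle f,\psi_{l,I}\rangle,\qquad
V_0(f,\varepsilon):=\{I\in\cD_0:|c_{0,I}(f)|>\varepsilon\}.
\]

\begin{definition}\label{def-lattice}
Let $\|\cdot\|_X$ be a $[0,\infty]$-valued quasi-norm on the sequences
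$\{f_j\}_{j\in\Z_+}$ of measurable, almost everywhere finite functions on
$\R^n$. Suppose that $\|\{f_j\}\|_X\le\|\{g_j\}\|_X$ whenever
$|f_j|\le|g_j|$ almost everywhere for each $j$. The space $X$ of sequences of
finite quasi-norm is a \emph{quasi-normed lattice of function sequences} if
\begin{itemize}
\item[(i)] the shifts $\{f_j\}\mapsto\{f_{j+1}\}$ and
$\{f_j\}\mapsto\{f_{j-1}\}$, where $f_{-1}:=0$, are bounded on $X$;
\item[(ii)] $\{f,0,0,\ldots\}\in X$ whenever $f$ is bounded and compactly
supported.
\end{itemize}
\end{definition}

\begin{definition}\label{def-space}
For such an $X$, the \emph{Daubechies $s$-Lipschitz $X$-based space} is
\[
\Lambda_X^s:=\bigg\{f\in\Lambda_s:\
\bigg\{\sum_{(l,I)\in\Omega,\ I\in\cD_j}|c_{l,I}(f)|\one_I\bigg\}_{j\in\Z_+}
\in X\bigg\}.
\]
\end{definition}

To a family $A\subset\cD$ we attach the sequence
\[
\chi(A):=\bigg\{\sum_{I\in A\cap\cD_j}\one_I\bigg\}_{j\in\Z_+}.
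\]
The first theorem concerns lattices with the following doubling property.

\begin{assumption}\label{as-1}
There is $u\in(0,\infty)$ such that, for each $\beta\in(1,\infty)$, the
inequality
\[
\bigg\|\bigg\{\Big(\sum_k\one_{\beta B_{k,j}}\Big)^u\bigg\}_{j\in\Z_+}\bigg\|_X
\le C_\beta
\bigg\|\bigg\{\Big(\sum_k\one_{B_{k,j}}\Big)^u\bigg\}_{j\in\Z_+}\bigg\|_X
\]
holds, with a finite constant $C_\beta$, for all countable families
$\{B_{k,j}\}_k$, $j\in\Z_+$, of balls in $\R^n$. As in the proofs in
\cite{dsy}, a family may be finite or empty.
\end{assumption}

The associated \emph{Lipschitz deviation constant} of $f\in\Lambda_s$ is
\[
\varepsilon_Xf:=\inf\bigg\{\varepsilon>0:\
\bigg\{\bigg(\int_0^1\one_{S_j(f,\varepsilon)}(\cdot,y)\,\frac{dy}y\bigg)^u
\bigg\}_{j\in\Z_+}\in X\bigg\}.
\]

\begin{theorem}[{\cite[Theorem 2.4]{dsy}}]\label{thm-1}
Let $s\in(0,\infty)$, and let $r,L\in\mathbb N$ satisfy $r>s$, $L>s$, and
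$L\ge r-1$. Suppose that Assumption \ref{as-1} holds for the quasi-normed
lattice $X$. Then every $f\in\Lambda_s$ satisfies
\begin{equation}\label{eq-main1}
\dist(f,\Lambda_X^s)_{\Lambda_s}\sim\varepsilon_Xf
+\inf\{\varepsilon>0:\chi(V_0(f,\varepsilon))\in X\}.
\end{equation}
\end{theorem}

The second theorem is designed for endpoint spaces. Its statement uses the
hyperbolic metric $\rho$ on $\R^{n+1}_+:=\R^n\times(0,\infty)$, given by
\begin{equation}\label{eq-rho}
\cosh\rho(\bz,\bz')=1+\frac{|\bz-\bz'|^2}{2z_{n+1}z'_{n+1}} .
\end{equation}
Let $B_\rho(\bz,t)$ denote an open $\rho$-ball, and let
$[F]_R:=\bigcup_{\bz\in F}B_\rho(\bz,R)$.

\begin{definition}\label{def-nu}
A $[0,\infty]$-valued function $\nu$ on the sequences $\{F_j\}_{j\in\Z_+}$ of
measurable subsets of $\R^{n+1}_+$ is a \emph{Carleson-type measure} if it has
the following properties.
\begin{itemize}
\item[(i)] If $F_j\subset G_j$ for all $j$, then
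$\nu(\{F_j\})\le\nu(\{G_j\})$.
\item[(ii)] For some constant $C$, one always has
$\nu(\{F_j\cup G_j\})\le C[\nu(\{F_j\})+\nu(\{G_j\})]$.
\item[(iii)] Suppose that there are $t,t'\in(0,\frac1{10})$ with
\begin{equation}\label{eq-density}
|B_\rho(\bz,t)\cap F_j|\ge t'|B_\rho(\bz,t)|
\quad\text{for all $j\in\Z_+$ and $\bz\in F_j$.}
\end{equation}
Then, for each $R>0$, $\nu(\{[F_j]_R\})<\infty$ if and only if
$\nu(\{F_j\})<\infty$.
\item[(iv)] Neither $\nu(\{F_{j+1}\})$ nor $\nu(\{F_{j-1}\})$, where
$F_{-1}:=\emptyset$, exceeds $\nu(\{F_j\})$.
\end{itemize}
For a single set $F$, let $\nu(F):=\nu(\{F,\emptyset,\emptyset,\ldots\})$.
\end{definition}

\begin{assumption}\label{as-2}
There is a Carleson-type measure $\nu$ such that, for each $A\subset\cD$,
\[
\chi(A)\in X\quad\Longleftrightarrow\quad
\nu\bigg(\bigg\{\bigcup_{I\in A\cap\cD_j}T(I)\bigg\}_{j\in\Z_+}\bigg)<\infty .
\]
\end{assumption}

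In this case the Lipschitz deviation constant is
\[
\varepsilon_{X,\nu}f:=\inf\big\{\varepsilon>0:
\nu(\{S_j(f,\varepsilon)\}_{j\in\Z_+})<\infty\big\}.
\]

\begin{theorem}[{\cite[Theorem 2.9]{dsy}}]\label{thm-2}
Let $s$, $r$, and $L$ be as in Theorem \ref{thm-1}. Suppose that Assumption
\ref{as-2} holds for the quasi-normed lattice $X$. Then every $f\in\Lambda_s$
satisfies
\begin{equation}\label{eq-main2}
\dist(f,\Lambda_X^s)_{\Lambda_s}\sim\varepsilon_{X,\nu}f
+\inf\bigg\{\varepsilon>0:
\nu\bigg(\bigcup_{I\in V_0(f,\varepsilon)}T(I)\bigg)<\infty\bigg\}.
\end{equation}
\end{theorem}

\begin{remark}
For $p,q\in(0,\infty)$ and $L$ large enough, Theorem \ref{thm-1} covers
$B^s_{p,q}\cap\Lambda_s$ and $F^s_{p,q}\cap\Lambda_s$, while Theorem
\ref{thm-2} covers $B^s_{\infty,q}$ and $F^s_{\infty,q}$, including
$\mathrm J_s(\mathrm{bmo})=F^s_{\infty,2}$. See \cite[Section 5]{dsy} for
these and other examples. The equivalence constants obtained below do not
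depend on $X$, $u$, or $\nu$. The proof does not use Definition
\ref{def-lattice}(ii), nor parts (ii) and (iv) of Definition \ref{def-nu}.
\end{remark}

The rest of the article consists of the proof. Section \ref{sec-wav}
introduces the functional $N$ and expresses the distance through wavelet
coefficients. Section \ref{sec-diff} passes to differences, and Theorems
\ref{thm-1} and \ref{thm-2} are proved together in Subsection \ref{sec-proof}.

\section{Wavelet characterization}\label{sec-wav}

In this section, $X$ is any quasi-normed lattice of function sequences. Call a
family $A\subset\cD$ \emph{small} if $\chi(A)\in X$. The empty family is
small, and so are subfamilies and finite unions of small families. For a
bounded function $b:\cD\to[0,\infty)$, let
\[
N(b):=\inf\big\{\varepsilon>0:\ \{I\in\cD:b(I)>\varepsilon\}
\text{ is small}\big\}.
\]
The functional $N$ is monotone and positively homogeneous, and
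$N(b)\le\sup b$. It is subadditive, because
$\{b+b'>\varepsilon+\varepsilon'\}\subset
\{b>\varepsilon\}\cup\{b'>\varepsilon'\}$. Bounding the tail of a series by
its supremum, we deduce that
\begin{equation}\label{eq-sum}
N\Big(\sum_{i\in\Z}b_i\Big)\le\sum_{i\in\Z}N(b_i)
\qquad\text{whenever}\quad\sum_{i\in\Z}\sup b_i<\infty .
\end{equation}
For $f\in\Lambda_s$ and $I\in\cD$, let
$c_f(I):=\max\{|c_{l,I}(f)|:(l,I)\in\Omega\}$. The next statement is
\cite[Theorem 3.1]{dsy} in the present notation.

\begin{theorem}\label{thm-wav}
For every $f\in\Lambda_s$, one has
$\dist(f,\Lambda_X^s)_{\Lambda_s}\sim N(c_f)$.
\end{theorem}

Its proof uses the classical theorem of Lemari\'e and Meyer, which is also
quoted in \cite{dsy}; see \cite[Section 6.4]{me} or
\cite[Proposition 1.11]{tr}.

\begin{lemma}\label{lem-LM}
If $L>s$, then $f\mapsto\{c_{l,I}(f)\}_{(l,I)\in\Omega}$ is an isomorphism of
$\Lambda_s$ onto $\ell^\infty(\Omega)$, and every $f\in\Lambda_s$ has the
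expansion
\begin{equation}\label{eq-expansion}
f=\sum_{j=0}^\infty2^{-js}\sum_{(l,J)\in\Omega,\ J\in\cD_j}
c_{l,J}(f)\,\psi_l\big(2^j(\cdot-x_J)\big)
\end{equation}
in the sense of distributions.
\end{lemma}

The inner sums in \eqref{eq-expansion} are locally finite and uniformly
bounded, so the series in $j$ converges uniformly.

\begin{proof}[Proof of Theorem \ref{thm-wav}]
Let $g\in\Lambda_X^s$. For each $\varepsilon>0$, the sequence attached to $g$
in Definition \ref{def-space} dominates
$\varepsilon\chi(\{c_g>\varepsilon\})$. Hence $N(c_g)=0$, and
\[
N(c_f)\le N(c_g)+\sup c_{f-g}\lesssim\|f-g\|_{\Lambda_s}.
\]
Conversely, suppose that $A:=\{c_f>\varepsilon\}$ is small. Let
$g\in\Lambda_s$ be the function with $c_{l,I}(g)=c_{l,I}(f)$ for $I\in A$ and
$c_{l,I}(g)=0$ otherwise. Its sequence is dominated by
$2^n(\sup c_f)\chi(A)$, so $g\in\Lambda_X^s$. Moreover,
$\|f-g\|_{\Lambda_s}\lesssim\sup c_{f-g}\le\varepsilon$.
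\end{proof}

\section{Difference characterization}\label{sec-diff}

From now on, we work under the hypotheses of Theorem \ref{thm-1} (Case I) or
of Theorem \ref{thm-2} (Case II). Call a Borel set $E\subset\R^n\times(0,1]$
\emph{thin} if its layers satisfy
\[
\bigg\{\bigg(\int_0^1\one_{E_j}(\cdot,y)\,\frac{dy}y\bigg)^u\bigg\}_{j\in\Z_+}
\in X\quad\text{in Case I},\qquad
\nu(\{E_j\}_{j\in\Z_+})<\infty\quad\text{in Case II}.
\]
In both cases, the Lipschitz deviation constant of $f$ is the infimum of those
$\varepsilon>0$ for which $S(f,\varepsilon)$ is thin.

\subsection{Connections between small families and thin sets}

Let $\lambda\ge1$. We say that $I,J\in\cD$ are \emph{$\lambda$-close} if
$I\subset\lambda J$ and $J\subset\lambda I$. Note that, if
$\ell(I)=2^i\ell(J)$, then
\begin{equation}\label{eq-close}
|x_I-x_J|\le t\max\{\ell(I),\ell(J)\}\quad\Longrightarrow\quad
\text{$I$ and $J$ are $(2t+4)2^{|i|}$-close.}
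\end{equation}
For $A\subset\cD$, let $A^\lambda\supset A$ be the family of cubes in $\cD$
that are $\lambda$-close to a member of $A$.

\begin{proposition}\label{prop-cubes}
Let $A\subset\cD$, and let $E\subset\R^n\times(0,1]$ be a Borel set.
\begin{itemize}
\item[\rm(i)] If $A$ is small and $E\subset\bigcup_{I\in A}T(I)$, then $E$ is
thin.
\item[\rm(ii)] Suppose that $E$ is thin and that, for some $\delta\in(0,1)$
and every $I\in A$, the set $E\cap T(I)$ contains an open cube
$Q_I\subset\R^{n+1}$ of edge length $\delta\ell(I)$. Then $A^\lambda$ is small
for every $\lambda\ge1$.
\end{itemize}
\end{proposition}

\begin{proof}
In (i) we have $E_j\subset\bigcup_{I\in A\cap\cD_j}T(I)$. In Case I, the
sequence defining thinness is therefore dominated by $(\log2)^u\chi(A)$. In
Case II, we use Assumption \ref{as-2} and the monotonicity of $\nu$.

In (ii) we may enlarge $\lambda$ to an odd integer. Then
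$U_j:=\bigcup_{I\in A\cap\cD_j}\lambda I$ is a union of cubes from $\cD_j$.
Each cube of $A^\lambda\cap\cD_j$ lies in some $U_k$ with
$|k-j|\le\log_2\lambda$. Thus $\chi(A^\lambda)$ is dominated by a finite sum
of shifts of $\{\one_{U_j}\}_{j\in\Z_+}$, and it suffices to show that this
sequence belongs to $X$.

\emph{Case I.} Let $B_I\subset I$ be the ball inscribed in the projection of
$Q_I$ onto $\R^n$. With $\beta:=2\sqrt n\lambda/\delta$, we have
$\lambda I\subset\beta B_I$. Since the cubes of $\cD_j$ are disjoint,
\[
\delta\sum_{I\in A\cap\cD_j}\one_{B_I}
\le\int_0^1\one_{E_j}(\cdot,y)\,\frac{dy}y,
\qquad\text{while}\qquad
\one_{U_j}\le\bigg(\sum_{I\in A\cap\cD_j}\one_{\beta B_I}\bigg)^u .
\]
Assumption \ref{as-1} now gives $\{\one_{U_j}\}\in X$.

\emph{Case II.} Let $F_j:=\bigcup_{I\in A\cap\cD_j}Q_I\subset E_j$, so that
$\nu(\{F_j\})<\infty$. For $\bz,\bz'\in\R^n\times(2^{-j-1},2^{-j}]$, formula
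\eqref{eq-rho} gives
\[
\rho(\bz,\bz')\le2^{j+1}|\bz-\bz'|
\qquad\text{and}\qquad
|B_\rho(\bz,\tfrac1{20})|\lesssim2^{-j(n+1)}.
\]
The first bound follows from $\cosh t\ge1+t^2/2$, and the second from the
invariance of $\rho$ under dilations and horizontal translations. Let
$\bz\in Q_I$ with $I\in A\cap\cD_j$. Shrinking $Q_I$ towards $\bz$ by the
factor $\theta:=(50\sqrt{n+1})^{-1}$, we obtain a subset of
$F_j\cap B_\rho(\bz,\frac1{20})$ of measure $(\theta\delta2^{-j})^{n+1}$.
Hence \eqref{eq-density} holds with $t=\frac1{20}$ and some $t'$ depending
only on $n$ and $\delta$. The first bound also gives
\[
U_j\times(2^{-j-1},2^{-j}]\subset[F_j]_R,\qquad R:=2\lambda\sqrt{n+1}.
\]
By (i) and (iii) of Definition \ref{def-nu}, $\nu$ is finite on the sequence
of sets on the left. Assumption \ref{as-2} now gives $\{\one_{U_j}\}\in X$.
\end{proof}

For a bounded function $b:\cD\to[0,\infty)$, let
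\[
M_\lambda b(I):=\max\{b(J):J\in\cD\text{ is $\lambda$-close to }I\}.
\]

\begin{corollary}\label{cor-max}
For every such $b$ and every $\lambda\ge1$, one has $N(M_\lambda b)\le N(b)$.
\end{corollary}

\begin{proof}
Suppose that $A:=\{b>\varepsilon\}$ is small. Both parts of Proposition
\ref{prop-cubes}, applied with $E:=\bigcup_{I\in A}T(I)$ and
$\delta:=\frac12$, show that $A^\lambda=\{M_\lambda b>\varepsilon\}$ is small.
\end{proof}

No constant depending on $\lambda$ appears in this inequality. This will allow
us to sum over all scales.

\subsection{Connections between wavelet coefficients and differences}

Fix $f\in\Lambda_s$. For $I\in\cD$, let
\[
d_f(I):=\sup_{(x,y)\in T(I)}\frac{\Delta_rf(x,y)}{y^s},\qquad
a_f(I):=\begin{cases}|c_{0,I}(f)|&\text{if }I\in\cD_0,\\
0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm-compare}
The function $d_f$ is bounded, and $N(c_f)\sim N(d_f)+N(a_f)$.
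\end{theorem}

The proof needs two lemmas, both set on one fixed ball. Choose $K$ such that
$B(0,K)$ contains $[0,1]^n$ and the supports of
$\psi_0,\ldots,\psi_{2^n-1}$. Let $B_*$ be the closure of $B(0,K+r)$, let
$\alpha:=\frac12\min\{s,1\}$, and let
\[
\|g\|_\alpha:=\sup_{B_*}|g|
+\sup_{x,x'\in B_*,\ x\ne x'}\frac{|g(x)-g(x')|}{|x-x'|^\alpha}.
\]
The \emph{rescaling} of $f$ at $I\in\cD$ is
$f_I(x):=\ell(I)^{-s}f(x_I+\ell(I)x)$. Recall that $m=\lfloor s\rfloor+1$, so
that $s<m\le\min\{r,L\}$.

\begin{lemma}\label{lem-holder}
There are polynomials $P_I$, $I\in\cD$, of degree less than $m$ such that the
function $H(I):=\|f_I-P_I\|_\alpha$ is bounded on $\cD$ and
\[
N(H)\le C_0N(c_f).
\]
The constant $C_0>0$ depends only on $n$, $s$, $r$, and the wavelet system.
\end{lemma}

\begin{proof}
Let $I\in\cD_j$. By \eqref{eq-expansion}, $f_I=\sum_{i\ge-j}v_i$ with uniform
convergence, where
\[
v_i(x):=2^{-is}\sum_{(l,J)\in\Omega,\ J\in\cD_{j+i}}
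c_{l,J}(f)\,\psi_l\big(2^ix+2^{j+i}(x_I-x_J)\big).
\]
The supports of these summands have bounded overlap. If one of them meets
$B_*$, then $|x_I-x_J|\le K\ell(J)+(K+r)\ell(I)$. By \eqref{eq-close}, $J$ is
then $\lambda_i$-close to $I$, where $\lambda_i:=(4K+2r+4)2^{|i|}$. Writing
$b_i:=M_{\lambda_i}c_f$, we obtain
\begin{equation}\label{eq-pieces}
\sup_{B_*}|\partial^\gamma v_i|\lesssim2^{i(|\gamma|-s)}b_i(I),
\qquad|\gamma|\le m .
\end{equation}

For $i\ge0$, use \eqref{eq-pieces} with $|\gamma|\le1$. For $x,x'\in B_*$, it
gives
\[
|v_i(x)-v_i(x')|\lesssim2^{-is}b_i(I)\min\{1,2^i|x-x'|\}
\le2^{-is}b_i(I)(2^i|x-x'|)^\alpha,
\]
and so $\|v_i\|_\alpha\lesssim2^{-i(s-\alpha)}b_i(I)$.

For $i<0$, let $p_i$ be the Taylor polynomial of $v_i$ of order $m-1$ at the
origin. By Taylor's formula and \eqref{eq-pieces} with $|\gamma|=m$,
\[
\|v_i-p_i\|_\alpha
\lesssim\sup_{B_*}\big(|v_i-p_i|+|\nabla(v_i-p_i)|\big)
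\lesssim2^{i(m-s)}b_i(I).
\]

Let $P_I:=\sum_{-j\le i<0}p_i$ and $\sigma:=\min\{s-\alpha,m-s\}>0$. Summing
over $i$, we find that
\[
H\lesssim\sum_{i\in\Z}2^{-\sigma|i|}b_i\quad\text{on }\cD .
\]
Since $b_i\le\sup c_f$, the function $H$ is bounded. Since $N(b_i)\le N(c_f)$
by Corollary \ref{cor-max}, the estimate for $N(H)$ follows from
\eqref{eq-sum}.
\end{proof}

For a continuous function $g$ on $B_*$, let
\[
w(g):=\sup\Big\{\Big|\Delta_h^rg\Big(x+\frac{rh}2\Big)\Big|:\
|x|<K,\ \frac12<|h|<1\Big\}.
\]
Only the values of $g$ at the points $x+ih\in B_*$, $0\le i\le r$, occur here.

\begin{lemma}\label{lem-compact}
For each $\eta>0$ there is a constant $C_\eta$, depending only on $\eta$, $n$,
$s$, $r$, and the wavelet system, such that
\[
|\langle g,\psi_l\rangle|\le\eta\|g\|_\alpha+C_\eta w(g)
\]
whenever $1\le l\le2^n-1$ and $\|g\|_\alpha<\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $\eta>0$, $l\ge1$, and functions $g_k$, $k\in\mathbb N$,
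with $\|g_k\|_\alpha=1$ and
\[
\eta+k\,w(g_k)<|\langle g_k,\psi_l\rangle|\le\|\psi_l\|_{L^1}.
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $B_*$.
Its limit $g$ satisfies $|\langle g,\psi_l\rangle|\ge\eta$ and $w(g)=0$. The
latter means that
\begin{equation}\label{eq-frechet}
g(x)+\sum_{i=1}^r(-1)^i\binom ri g(x+ih)=0
\quad\text{on the open set }\big\{(x,h):|x|<K,\ \tfrac12<|h|<1\big\}.
\end{equation}
Given $q_1,\ldots,q_r\in\{1,\ldots,n\}$, apply to \eqref{eq-frechet}, in the
sense of distributions, the operator
\[
\prod_{i=1}^r\Big(\frac{\partial}{\partial x_{q_i}}
-\frac1i\frac{\partial}{\partial h_{q_i}}\Big).
\]
Its factors commute, and the $i$-th factor annihilates $g(x+ih)$. (This is
clear for smooth $g$ and passes to uniform limits.) Only the term $g(x)$
remains, and it does not depend on $h$. Thus
$\partial_{q_1}\cdots\partial_{q_r}g=0$ in $B(0,K)$ for all
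$q_1,\ldots,q_r$, so $g$ agrees on $B(0,K)$ with a polynomial of degree at
most $r-1\le L$. Hence $\langle g,\psi_l\rangle=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-compare}]
Let $P_I$ and $H$ be as in Lemma \ref{lem-holder}, and let $g_I:=f_I-P_I$.
Since $\Delta_h^rP_I=0$, we have, for $x\in\R^n$ and $y\in(\frac12,1]$,
\begin{equation}\label{eq-rescale}
D_I(x,y):=\frac{\Delta_rf(x_I+\ell(I)x,\ell(I)y)}{(\ell(I)y)^s}
=\sup_{\xi\in\Sigma}y^{-s}|\Delta_{y\xi}^rg_I(x)|.
\end{equation}
The number $d_f(I)$ is the supremum of $D_I$ over
$T_0:=[0,1)^n\times(\frac12,1]$. For $(x,y)\in T_0$, the right-hand side of
\eqref{eq-rescale} involves only values of $g_I$ on $B_*$. Hence
$d_f\le2^{r+s}H$. Since also $a_f\le c_f$, Lemma \ref{lem-holder} shows that
$d_f$ is bounded and that $N(d_f)+N(a_f)\lesssim N(c_f)$.

For the converse, let $l\ge1$. A change of variables and the vanishing moments
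of $\psi_l$ give
\[
c_{l,I}(f)=\langle f_I,\psi_l\rangle=\langle g_I,\psi_l\rangle .
\]
By \eqref{eq-rescale}, $w(g_I)$ is at most the supremum of $D_I$ over
$B_*\times(\frac12,1]$. By \eqref{eq-close}, the dyadic cubes of edge length
$\ell(I)$ that meet $\{x_I+\ell(I)x:x\in B_*\}$ are $\lambda$-close to $I$,
for some $\lambda$ independent of $I$. Hence $w(g_I)\le M_\lambda d_f(I)$, and
Lemma \ref{lem-compact} yields
\[
c_f\le a_f+\eta H+C_\eta M_\lambda d_f\quad\text{on }\cD .
\]
Apply $N$, and use Lemma \ref{lem-holder} and Corollary \ref{cor-max}:
\[
N(c_f)\le N(a_f)+\eta C_0N(c_f)+C_\eta N(d_f).
\]
Choose $\eta:=1/(2C_0)$. Since $N(c_f)\le\sup c_f<\infty$, the middle term can
be absorbed into the left-hand side. This proves the theorem.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-1} and \ref{thm-2}}\label{sec-proof}

\begin{proof}[Proof of Theorems \ref{thm-1} and \ref{thm-2}]
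By Theorems \ref{thm-wav} and \ref{thm-compare},
\[
\dist(f,\Lambda_X^s)_{\Lambda_s}\sim N(d_f)+N(a_f).
\]
Since $\{a_f>\varepsilon\}=V_0(f,\varepsilon)\subset\cD_0$, the last term of
\eqref{eq-main1} equals $N(a_f)$. In Case II, so does the last term of
\eqref{eq-main2}, by Assumption \ref{as-2}. It remains to prove that
\begin{equation}\label{eq-last}
N(d_f)=\inf\{\varepsilon>0:S(f,\varepsilon)\text{ is thin}\}.
\end{equation}

The set $S(f,\varepsilon)$ is covered by the boxes $T(I)$ with
$d_f(I)>\varepsilon$. Thus Proposition \ref{prop-cubes}(i) gives the
inequality $\ge$ in \eqref{eq-last}.

Conversely, suppose that $S(f,\varepsilon)$ is thin, and let
$\varepsilon'>\varepsilon$. For each $\xi\in\Sigma$, the function
$(x,y)\mapsto y^{-s}\Delta^r_{y\xi}g_I(x)$ is $\alpha$-H\"older on $T_0$ with
constant $\lesssim H(I)$. Hence, by \eqref{eq-rescale},
\[
|D_I(\bz)-D_I(\bz')|\lesssim(\sup H)\,|\bz-\bz'|^\alpha,
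\qquad\bz,\bz'\in T_0,\ I\in\cD .
\]
We can therefore choose $\delta\in(0,\frac14)$, independent of $I$, such that
$|D_I(\bz)-D_I(\bz')|<\varepsilon'-\varepsilon$ whenever $\bz,\bz'\in T_0$ and
$|\bz-\bz'|\le\delta\sqrt{n+1}$. If $d_f(I)>\varepsilon'$, then
$D_I(\bz)>\varepsilon'$ at some $\bz\in T_0$. This point is a vertex of an
open cube of edge length $\delta$ contained in $T_0$, and $D_I>\varepsilon$ on
that cube. In other words, $S(f,\varepsilon)\cap T(I)$ contains an open cube
of edge length $\delta\ell(I)$. By Proposition \ref{prop-cubes}(ii), the
family $\{d_f>\varepsilon'\}$ is small, so $N(d_f)\le\varepsilon'$. Letting
$\varepsilon'$ decrease to $\varepsilon$ gives the inequality $\le$ in
\eqref{eq-last}. Both theorems follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{dsy} F. Dai, E. Saksman, D. Yang, W. Yuan and Y. Zhang, Difference
and wavelet characterizations of distances from functions in Lipschitz spaces
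to their subspaces, arXiv:2505.16116 (2025).

\bibitem{heat} F. Dai, E. Saksman, D. Yang, W. Yuan and Y. Zhang, Fractional
heat semigroup characterization of distances from functions in Lipschitz
spaces to their subspaces, arXiv:2508.21269 (2025).

\bibitem{conv} F. Dai, E. Saksman, D. Yang, W. Yuan and Y. Zhang,
Critical-index characterization of distances to non-dense subspaces in
Lipschitz spaces via convolution operator families, arXiv:2612.03937 (2026).

\bibitem{de} K. Demirci, $\mathcal I$-limit superior and limit inferior,
Math. Commun. 6 (2001), 165--172.

\bibitem{eh} G. Ehrling, On a type of eigenvalue problems for certain elliptic
differential operators, Math. Scand. 2 (1954), 267--285.

\bibitem{fr} M. Fr\'echet, Une d\'efinition fonctionnelle des polyn\^omes,
Nouv. Ann. Math. (4) 9 (1909), 145--162.

\bibitem{gj} J. B. Garnett and P. W. Jones, The distance in BMO to $L^\infty$,
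Ann. of Math. (2) 108 (1978), 373--393.

\bibitem{gz} P. G. Ghatage and D. Zheng, Analytic functions of bounded mean
oscillation and the Bloch space, Integral Equations Operator Theory 17 (1993),
501--515.

\bibitem{hz} B. Hu and X. Zhou, The closure of $H^\infty$ in the Bloch space
and a Zygmund analogue, arXiv:2612.09239 (2026).

\bibitem{ja} S. Jaffard, Pointwise smoothness, two-microlocalization and
wavelet coefficients, Publ. Mat. 35 (1991), 155--168.

\bibitem{me} Y. Meyer, Wavelets and Operators, Cambridge University Press,
Cambridge, 1992.

\bibitem{ns} A. Nicolau and O. Soler i Gibert, Approximation in the Zygmund
class, J. Lond. Math. Soc. (2) 101 (2020), 226--246.

\bibitem{ss} E. Saksman and O. Soler i Gibert, Approximation in the Zygmund
and H\"older classes on $\mathbb R^n$, Canad. J. Math. 74 (2022), 1745--1770.

\bibitem{tr} H. Triebel, Theory of Function Spaces IV, Birkh\"auser, Cham,
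2020.

\end{thebibliography}

\end{document}
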